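# A Short Proof of the Quantized Pinsker Theorem for Euclidean Balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu and Lafferty determined how the minimax risk for a normal mean in a Euclidean ball depends on the number of bits used to store the estimate. Their lower bound uses rate distortion theory, and their upper bound is a separate analysis of a quantized James–Stein estimator. We derive both from one elementary fact: under rotational symmetry, the cosine between the mean and the estimate is nearly the product of the cosines that each makes with the data. The only other ingredients are a variance calculation and a comparison of volumes. Both bounds hold in every dimension $n\ge2$ with error $O(n^{-1/2})$.

## 1. Introduction

Minimax theory measures the difficulty of an estimation problem by the smallest worst-case risk that an estimator can have. Consider a normal mean in $\mathbb R^n$ with noise variance $\sigma^2$ and average squared coordinate at most $c^2$. Pinsker's theorem [8] identifies the limiting risk per coordinate as $\sigma^2c^2/(\sigma^2+c^2)$.

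An estimate that must be stored or transmitted can take only finitely many values, and this raises the risk. Zhu and Lafferty [13] found that with $B$ bits per coordinate the limit becomes
$$
\frac{\sigma^2c^2}{\sigma^2+c^2}+\frac{c^4}{\sigma^2+c^2}\,2^{-2B}.
$$
They proved a lower bound for all codes, and an upper bound for a random code that adapts to the length of the mean.

Our proof starts by rewriting this sum as
$$
c^2\Bigl(1-\frac{c^2}{\sigma^2+c^2}\cdot(1-2^{-2B})\Bigr).
$$
The two factors inside the parentheses are squared cosines. The first belongs to the angle between the mean and the data. The second belongs to the smallest angle between the data and a codeword that $2^{nB}$ codewords can typically provide. Such cosines multiply whenever either the mean or the codeword is distributed symmetrically around the data. Randomizing the mean then gives the lower bound, and randomizing the codebook gives the upper bound.

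Section 2 fixes notation. Section 3 states the two theorems and the three lemmas they share. Section 4 discusses earlier work, and Appendix A contains complete proofs.

## 2. Background and problem formulation

Let $n\ge2$, $B\ge0$ and $\sigma,c>0$. We observe $X=\theta+\sigma Z$, where $Z\sim\mathcal N(0,I_n)$ and the unknown mean lies in
$$
\Theta_n(c)=\{\theta\in\mathbb R^n:\|\theta\|^2\le nc^2\}.
$$
The loss is $d(\theta,\theta')=\|\theta-\theta'\|^2/n$. An encoder followed by a decoder, at rate $B$, is a measurable map $M:\mathbb R^n\to\mathbb R^n$ with at most $N=\lfloor2^{nB}\rfloor$ values. The quantized minimax risk is the infimum over these maps,
$$
R_n(B,\sigma,c)=\inf_M\sup_{\theta\in\Theta_n(c)}\mathbb E\,d(\theta,M(X)).
$$

Write $\theta=\sqrt n\,bS$, where $0\le b\le c$ and $S$ is a unit vector, chosen arbitrarily if $b=0$. Let $V=X/\|X\|$ be the direction of the data. Put
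$$
\alpha_b=\frac{b}{\sqrt{b^2+\sigma^2}},\qquad \rho=\sqrt{1-2^{-2B}},
$$
$$
D(b)=\frac{\sigma^2b^2}{\sigma^2+b^2}+\frac{b^4}{\sigma^2+b^2}\,2^{-2B}=b^2(1-\alpha_b^2\rho^2).
$$
The function $D$ is increasing, since it is a convex combination of $b^2$ and $\sigma^2b^2/(\sigma^2+b^2)$.

All constants, including $C$, depend only on $(B,\sigma,c)$. For real random variables we write
$$
Y\approx Y'\quad\text{to mean}\quad \mathbb E|Y-Y'|\le C/\sqrt n .
$$
This relation is transitive. It is preserved by sums, by Lipschitz functions and by multiplication by a bounded variable. In particular, two such relations between bounded variables may be multiplied.

## 3. Main results

We begin with the lower bound. Letting $n\to\infty$ in it gives Theorem 3.1 of [13].

**Theorem 3.1.** *For all $n\ge2$,*
$$
R_n(B,\sigma,c)\ge D(c)-C/\sqrt n .
$$

If $U$ is the direction of the estimate, the loss is at least $b^2(1-\langle S,U\rangle^2)$. So the task is to control one cosine. The first lemma splits it into two factors, and the other two lemmas evaluate the factors.

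**Lemma 3.1 (cosines multiply).** *Let $v,w$ be fixed unit vectors. Let $T$ be a random unit vector whose law is invariant under every orthogonal map that fixes $v$. Then*
$$
\langle T,w\rangle\approx\langle T,v\rangle\langle v,w\rangle .
$$

**Lemma 3.2 (the angle due to noise).** *For $\theta=\sqrt n\,bS\in\Theta_n(c)$,*
$$
\|X\|^2/n\approx b^2+\sigma^2\qquad\text{and}\qquad\langle S,V\rangle\approx\alpha_b .
$$

**Lemma 3.3 (the angle due to quantization).**

*(a) If $u_1,\dots,u_N$ are fixed unit vectors and $V$ is uniform on the unit sphere, then $\mathbb E\max_j\langle V,u_j\rangle^2\le\rho^2+C/\sqrt n$.*

*(b) If $B>0$, $v$ is a fixed unit vector, and $U_1,\dots,U_N$ are independent and uniform on the unit sphere, then $\max_j\langle v,U_j\rangle\approx\rho$.*

For the lower bound we take $S$ uniform on the sphere. Its posterior is symmetric about $V$, so Lemma 3.1 applies with $T=S$.

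### 3.1 The adaptive coding method

The upper bound concerns the following method of [13], which we use unchanged.

**Step 1. Codebooks.** Let $\mathcal B=\{k/\sqrt n:1\le k\le\lceil c^2\sqrt n\rceil\}$. Draw $U_1,\dots,U_N$ uniformly from the unit sphere, independently of each other and of $X$.

**Step 2. Encoding.** Let $\check b^2$ be the point of $\mathcal B$ nearest to $\hat b^2=\|X\|^2/n-\sigma^2$. Let $U$ be the codeword $U_j$ that maximizes $\langle X,U_j\rangle$. Break ties by smallest index, and store the two indices.

**Step 3. Decoding.** Output
$$
\check\theta=\sqrt n\,sU,\qquad s=\frac{\rho\,\check b^2}{\sqrt{\check b^2+\sigma^2}} .
$$

**Remark 1.** The method stores $nB+\frac12\log_2n+O(1)$ bits, so its rate tends to $B$.

**Remark 2.** The proof of Theorem 3.1 uses only that the values of $M$ lie on $N$ lines through the origin. It bounds an average risk, so it also covers random codes, by conditioning on the codebook. The lower bound therefore applies to this method as it stands.

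**Theorem 3.2.** *For all $n\ge2$ and all $\theta\in\Theta_n(c)$, with $b^2=\|\theta\|^2/n$,*
$$
\mathbb E\,\bigl|d(\theta,\check\theta)-D(b)\bigr|\le C/\sqrt n .
$$
*The expectation is over both the data and the codebook.*

Here the selected codeword is symmetric about $V$, so Lemma 3.1 applies with $T=U$. Markov's inequality turns the theorem into a high-probability bound.

**Corollary 3.1.** *Uniformly over $\theta\in\Theta_n(c)$,*
$$
\mathbb P\Bigl(d(\theta,\check\theta)>D(b)+\sqrt{\tfrac{\log n}{n}}\Bigr)\le\frac{C}{\sqrt{\log n}}\longrightarrow0 .
$$
*Since $D$ is increasing, the same holds with $D(c)$ in place of $D(b)$.*

This contains Theorem 3.2 of [13] and its corollary, and completes the recovery of the results of that paper.

One further point is not addressed in [13]. The risk $R_n$ is defined through deterministic codes, and a bound for a random code at each $\theta$ does not by itself give a single code that is good for every $\theta$. A separate short argument supplies one.

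**Corollary 3.2.** $\displaystyle\lim_{n\to\infty}R_n(B,\sigma,c)=D(c)$.

## 4. Discussion and future work

The lower bound in [13] uses a Gaussian prior. It passes from code size to mutual information, reduces to single coordinates, and applies the maximum entropy property of the normal law. It then shrinks the prior and bounds the contribution from outside the ball. The later treatments of Sobolev ellipsoids [14] and linear models [9] also use Gaussian priors and mutual information. In the proof given here the prior lies on the boundary of the ball, so nothing has to be truncated, and a union bound replaces the information theory.

The upper bound in [13] splits the loss into a quantization error, a James–Stein error and a cross term. It also uses asymptotics for the largest of exponentially many spherical inner products. Kipnis and Reeves [7] gave another route to achievability. They couple the output of a random spherical code with an additive Gaussian channel and bound the Wasserstein distance between the two. For means in a spherical shell, their Proposition 8 already has the rate $n^{-1/2}$. Our proof needs no intermediate estimator and no coupling, and it uses only lemmas of the kind already required for the lower bound.

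The individual ingredients have a long history.

- The symmetry of the selected codeword about the data is used for the cross term in [13] and for the coupling in [7]. Gao and Long [5] use the decomposition behind Lemma 3.1 to estimate inner products from randomly rotated codebooks.
- Counting spherical caps, as in Lemma 3.3, is the classical geometric approach to source coding of Sakrison [10] and Wyner [12].
- Lemma 3.2 is Stein's picture of shrinkage [11]. Beran [2] and Brown and Zhao [3] develop that picture, and the role of orthogonal invariance, for the unquantized problem.
- The proof of Corollary 3.2 combines Ahlswede's reduction to polynomially many codebooks [1] with the idea of using the observation itself as the source of randomness [4].

What appears to be new is applying the same symmetry to the posterior and to the codebook, so that one calculation yields both halves of the theorem. An ellipsoid lacks this symmetry, but retains it approximately within blocks of coordinates. It would be interesting to know whether a blockwise version of the argument also shortens the proofs in [14].

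## Appendix A. Proofs

### A.1 Proof of Theorem 3.1

**Proof of Lemma 3.1.** The two sides differ by $\langle T,w'\rangle$, where $w'=w-\langle v,w\rangle v$ is orthogonal to $v$ and has length at most 1. By invariance, $\mathbb E\langle T,e\rangle^2$ is the same for all unit vectors $e\perp v$. Its sum over an orthonormal basis of $v^\perp$ is at most 1. Hence $\mathbb E\langle T,w'\rangle^2\le1/(n-1)$. ∎

**Proof of Lemma 3.2.** Let $Y=X/\sqrt n$ and $\tau=\sqrt{b^2+\sigma^2}\ge\sigma$. The variable $\|Y\|^2$ has mean $\tau^2$ and variance $(4b^2\sigma^2+2\sigma^4)/n$, so $\|Y\|^2\approx\tau^2$. Since $|\|Y\|-\tau|\le|\|Y\|^2-\tau^2|/\sigma$, also $\|Y\|\approx\tau$. Finally $\langle S,Y\rangle\sim\mathcal N(b,\sigma^2/n)$, so
$$
\tau\langle S,V\rangle\approx\|Y\|\langle S,V\rangle=\langle S,Y\rangle\approx b .
$$
Divide by $\tau$. ∎

**Proof of Lemma 3.3.** Fix a unit vector $v$. For $0<r\le1$, let $p(r)$ be the uniform probability of the cap $\{u:\|u\|=1,\ \langle u,v\rangle\ge\sqrt{1-r^2}\}$. The base of this cap is an $(n-1)$-dimensional disc of radius $r$, with volume $\omega r^{n-1}$, say.

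Let $K_r$ be the convex sector of the unit ball formed by joining the cap to the origin. It contains the two cones over the disc with apexes $0$ and $v$, whose heights sum to 1. It lies inside a cylinder of radius $r$ and height 1. Therefore
$$
\omega r^{n-1}/n\le\operatorname{vol}K_r\le\omega r^{n-1}.
$$
As $K_1$ is half the ball, $p(r)=\operatorname{vol}K_r/(2\operatorname{vol}K_1)$, and so
$$
\frac{r^{n-1}}{2n}\le p(r)\le\frac{n\,r^{n-1}}{2}. \tag{A.1}
$$

Set $r_\pm=2^{-B}n^{\pm2/(n-1)}$. Then $1-r_\pm^2=\rho^2+O(\log n/n)$.

(a) By (A.1) and a union bound over $2N$ caps, $\max_j\langle V,u_j\rangle^2$ exceeds $1-r_-^2$ with probability at most $2Np(r_-)\le2^B/n$. The maximum is never larger than 1, so (a) follows.

(b) Since $B>0$, we have $r_+<1$ for large $n$. Smaller $n$ are absorbed into $C$. The same union bound shows that $\max_j\langle v,U_j\rangle$ exceeds $\sqrt{1-r_-^2}$ with probability at most $2^B/n$. By (A.1) and $N\ge2^{nB}/2$, it falls below $\sqrt{1-r_+^2}$ with probability
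$$
(1-p(r_+))^N\le e^{-Np(r_+)}\le e^{-n/4}.
$$
Both thresholds equal $\rho+O(\log n/n)$, because $\rho>0$. The maximum lies in $[-1,1]$, so (b) follows. ∎

**Proof of Theorem 3.1.** Given a code $M$, choose unit vectors $u_1,\dots,u_N$ such that $M(X)$ is always a multiple of one of them. Call that vector $U$; it is a function of $X$. Draw $S$ uniformly from the unit sphere, independently of $Z$, and let $\theta=\sqrt n\,cS$. The law of $X$ is then rotation invariant, so $V$ is uniform.

Given $X$, the density of $S$ on the sphere is proportional to $u\mapsto\exp(\sqrt n\,c\langle X,u\rangle/\sigma^2)$. This is invariant under orthogonal maps fixing $V$. Apply Lemma 3.1 conditionally on $X$, with $(T,v,w)=(S,V,U)$, and then Lemma 3.2 conditionally on $S$:
$$
\langle S,U\rangle\approx\langle S,V\rangle\langle V,U\rangle\approx\alpha_c\langle V,U\rangle .
$$
Squaring and using Lemma 3.3(a) gives $\mathbb E\langle S,U\rangle^2\le\alpha_c^2\rho^2+C/\sqrt n$.

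The distance from $\theta$ to $M(X)$ is at least its distance to the line spanned by $U$. The worst-case risk is at least the average risk, so
$$
\sup_{\theta\in\Theta_n(c)}\mathbb E\,d(\theta,M(X))\ge c^2\bigl(1-\mathbb E\langle S,U\rangle^2\bigr)\ge D(c)-C/\sqrt n .\qquad∎
$$

### A.2 Proof of Theorem 3.2

If $B=0$, then $\check\theta=0$ and the loss is exactly $b^2=D(b)$. Assume $B>0$.

*Direction.* Condition on $X$, and apply to every codeword an orthogonal map $Q$ that fixes $V$. This changes neither the law of the codebook nor the selected index, and it replaces $U$ by $QU$. So Lemma 3.1 applies with $(T,v,w)=(U,V,S)$. Together with Lemmas 3.2 and 3.3(b), it gives
$$
\langle S,U\rangle\approx\langle S,V\rangle\langle V,U\rangle\approx\alpha_b\,\rho .
$$

*Length.* Some point of $\mathcal B$ lies within $1/\sqrt n$ of $b^2$, so $|\check b^2-b^2|\le2|\hat b^2-b^2|+1/\sqrt n$. By Lemma 3.2, $\check b^2\approx b^2$. The map $t\mapsto t/\sqrt{t+\sigma^2}$ is $(1/\sigma)$-Lipschitz on $[0,\infty)$, so $s\approx b\,\alpha_b\rho$. Also $s$ is bounded, since $s^2\le\check b^2\le c^2+1$.

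Combining the two,
$$
d(\theta,\check\theta)=b^2-2bs\langle S,U\rangle+s^2\approx b^2-b^2\alpha_b^2\rho^2=D(b).\qquad∎
$$

### A.3 Proof of Corollary 3.2

Nothing above depends on this subsection. By Theorem 3.1, only the upper bound is needed, and for $B=0$ the zero estimator gives it. Otherwise fix $0<B'<B$ and $\varepsilon>0$. Let $D'$ be the function $D$ at rate $B'$; constants may now depend on $B'$. The loss of the method at rate $B'$ is at most $L=(2c+1)^2$ on $\Theta_n(c)$.

Put $K=n^2$, and partition $\mathbb R^n$ into the sets
$$
A_k=\{x:\lfloor Kx_1/\sigma\rfloor\equiv k \pmod K\},\qquad 1\le k\le K.
$$
The standard normal density $\varphi$ is unimodal, so $\sum_{m\in\mathbb Z}\varphi(t+m)\le1+2\varphi(0)<2$ for all $t$. Integrating over an interval of length $1/K$ gives $\mathbb P_\theta(X\in A_k)\le2/K$ for every $\theta$.

Draw $K$ independent codebooks of rate $B'$, and run the method with the $k$th codebook when $X\in A_k$. Once the codebooks are fixed, this is a deterministic code. It has at most $K\lceil c^2\sqrt n\rceil2^{nB'}$ values, which is below $2^{nB}$ for large $n$. Let $r(\theta)$ be its risk.

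As a function of the codebooks, $r(\theta)$ is a sum of $K$ independent terms in $[0,2L/K]$, one for each $A_k$. Its mean is at most $D'(c)+C/\sqrt n$ by Theorem 3.2. Hoeffding's inequality [6] says that a sum of $K$ independent terms in $[0,\ell]$ exceeds its mean by $\varepsilon$ with probability at most $\exp(-2\varepsilon^2/(K\ell^2))$. Here that bound is $\exp(-\varepsilon^2n^2/(2L^2))$.

The ball $\Theta_n(c)$ has a Euclidean $\varepsilon$-net of size at most $(1+2c\sqrt n/\varepsilon)^n=e^{o(n^2)}$. So for large $n$, some choice of codebooks satisfies $r\le D'(c)+2\varepsilon$ at every point of the net.

Moving $\theta$ by at most $\varepsilon$ within $\Theta_n(c)$ changes the loss by at most $2\varepsilon\sqrt{L/n}$. It changes the law of $X$ by at most $\varepsilon/\sigma$ in total variation. Hence $r\le D'(c)+C\varepsilon$ on all of $\Theta_n(c)$. Let $n\to\infty$, then $\varepsilon\downarrow0$, and finally $B'\uparrow B$. ∎
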